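\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}

\title[On the transfer and local cohomology]{On the transfer and the local cohomology of group cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

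\begin{abstract}
We give a short proof of Cameron's computation of the top local cohomology modules of the cohomology of the $p$-Sylow subgroups of $S_{p^n}$. The transfer from a normal $p$-torus replaces the Duflot filtration and its refinement by a poset. The argument reaches one more degree, includes the prime $3$, and determines the module structure in the top degree. We also give short proofs of Cameron's theorems on the Duflot complex, on detection, and on associated primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The depth, dimension and regularity of a group cohomology ring are all recorded by its local cohomology modules. Cameron \cite{Cam} studied these modules using a filtration on equivariant cohomology, introduced by Duflot \cite{DufA} and used by Symonds \cite{Sym} in his regularity theorem.

Cameron's paper culminates in a computation for the $p$-Sylow subgroup $W(n)$ of $S_{p^n}$, which we take as its main theorem. His proof refines the filtration by a poset of fixed submanifolds, writes its terms as colimits, and develops a theory of coverings of such posets. It then analyzes the fixed sets in $G\bs U(V)$, compares two hypercohomology spectral sequences, and applies a duality theorem of Dwyer, Greenlees and Iyengar. We know of no other proof.

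Our proof uses none of these steps. The group $W(n)$ is a semidirect product $E(n)\rtimes W(n-1)$, where $E(n)$ is a $p$-torus (an elementary abelian $p$-group) of rank $p^{n-1}$. The image of the transfer from $E(n)$ annihilates both the kernel of restriction to $E(n)$ and the Tate cohomology of $W(n-1)$ with coefficients in $H^*_{E(n)}$. These modules therefore have small dimension, and high local cohomology does not see them. One double complex then gives the answer.

\subsection{Results}
Cohomology has coefficients in $\FF_p$, and $\HH^*$ is local cohomology at the ideal of positive degree elements. For a unitary representation $V$, let $S<U(V)$ be the group of diagonal matrices of order dividing $p$.

\begin{Main}
Let $p$ be odd, $n\ge2$ and $r=p^{n-1}$. Let $W(n)\hookrightarrow U(V)$ be any faithful representation, and put
\[ k=\dim U(V),\qquad L=\Sigma^{k-r}\bigl(H_S^*(E(n)\bs U(V))\bigr)^\vee . \]
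For $0\le j\le p-3$ there are isomorphisms of graded $H^*_{W(n)}$-modules
\begin{align}
\HH^{r-j}(H^*_{W(n)})&\cong H_j\bigl(W(n-1),\Sigma^{-r}(H^*_{E(n)})^\vee\bigr),\label{main1}\\
\HH^{r-j}H_S^*(W(n)\bs U(V))&\cong H_j(W(n-1),L).\label{main2}
\end{align}
In particular, for $0\le i<p-3$,
\[ \HH^{r-(p-3)+i}H_S^*(W(n)\bs U(V))\cong\widehat H^{i-(p-2)}(W(n-1),L) \]
as $H^*_{W(n)}$-modules, and, with $N$ the norm map,
\[ \HH^{r}H_S^*(W(n)\bs U(V))\cong\widehat H^{-1}(W(n-1),L)\oplus N(L) \]
as graded vector spaces.
\end{Main}

The last two formulas are Cameron's, proved in \cite[\S4.3]{Cam} for $p\ge5$ and $0<i<p-3$. The case $j=0$ of \eqref{main2} settles the extension problem left open there. His vanishing and nonvanishing results follow (Corollaries \ref{band} and \ref{gap}).

The other theorems in the introduction of \cite{Cam} are not needed for this, but they too have short proofs. They concern the Duflot complex (Theorem \ref{complex}), detection on centralizers (Theorem \ref{detect}), and associated primes (Theorem \ref{primes}). For finite groups the last two go back to Carlson \cite{Car} and Okuyama \cite{Oku}; see also Schafer \cite{Sch}. Heard \cite{Hea} proves a more general detection theorem using Lannes' $T$-functor. Here both come from one pushforward into a flag manifold. We do not reprove the axiomatic theory of \cite{Cam}, or its spectral sequence for general $i$-trivial extensions.

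\subsection{Outline}
Section \ref{algebra} is algebraic and treats rings of invariants. Section \ref{groups} applies it to group cohomology and completes the proof of the Main Theorem. Section \ref{equivariant} is independent of these two sections and proves the remaining theorems. No result of \cite{Cam} is assumed.

\subsection{Acknowledgments}
Comparing local cohomology with group cohomology through a double complex is an idea of Ellingsrud and Skjelbred \cite{ES}. The closest result to Proposition \ref{invariants} is that of Goel, Jeffries and Singh \cite[Theorem 3.1]{GJS}, who treat the top local cohomology of polynomial invariants. We continue their three-term complex along a whole resolution. Lemma \ref{norm} is familiar in invariant theory; see \cite{LP}, and \cite[\S2]{GJS} with its reference to Feshbach. The image of the transfer in group cohomology was studied by Benson \cite{Ben}, and Carlson \cite{Car} used it to annihilate kernels of restriction. The group theory in Lemma \ref{ranks} is condensed from \cite[\S4.3]{Cam}.

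Section \ref{duflot} streamlines the arguments of Duflot, Symonds and Cameron. Its use of dimension in place of Euler classes is taken from Allday, Franz and Puppe \cite{AFP}. Lemma \ref{local} is a localization argument in the style of Atiyah and Bott \cite{AB}; for earlier localization theorems involving centralizers see \cite{DufC}.

\subsection{Notation and conventions}
Rings are graded commutative, modules and ideals are graded, $\Sigma$ raises degrees by one, and $(-)^\vee$ is the graded $\FF_p$-dual. We use the basic properties of local cohomology \cite{BS}. It is computed by a \v Cech complex on parameters of even degree, it is unchanged by restriction along a finite ring map, and it vanishes above the Krull dimension.

For a compact Lie group $G$, the ring $H_G^*=H^*BG$ is Noetherian, and the cohomology of a closed subgroup is a finite module over it \cite[\S2]{Qui}. A $p$-torus $A<G$ \emph{represents} the prime $\p_A=\ker(H_G^*\to H_A^*/\sqrt0)$, which has dimension $\rank A$. We need three more standard facts.

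\begin{enumerate}
\item[(A)] Every prime of $H_G^*$ contains some $\p_A$. This is Quillen's theorem that a class which is nilpotent on every $p$-torus is nilpotent \cite[\S7]{Qui}.

\item[(B)] If $E$ is a $p$-torus of rank $r$, then $\HH^m(H_E^*)=0$ for $m\ne r$, and $\HH^r(H_E^*)\cong\Sigma^{-r}(H_E^*)^\vee$. This is read off from the polynomial and exterior generators. The isomorphism respects the action of any $p$-group on $E$. Indeed, it amounts to a choice of generator of the free module $\HH^r(H_E^*)^\vee$, and a $p$-group acts trivially on the line spanned by that generator.

\item[(C)] Let $U$ be a unitary group or a product of such, with diagonal $p$-torus $S$, and put $Q=H^*(U/S)$. The map $H_S^*\to Q$ is onto. By the Leray--Hirsch theorem, a fixed linear section gives, for every closed $G<U$, an isomorphism of $H_G^*$-modules
\[ H_G^*\otimes Q\cong H_G^*(U/S)=H_S^*(G\bs U); \]
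see \cite[\S6]{Qui}. Since the basis comes from $H_S^*$, this isomorphism is equivariant for the normalizer of $G$, acting trivially on $Q$.
\end{enumerate}
As in \cite{Cam}, when $V$ is given as a direct sum of representations, $U(V)$ means the product of the unitary groups of the summands.

\section{Local cohomology of rings of invariants}\label{algebra}

In this section a finite $p$-group $K$ acts on a $p$-torus $E$ of rank $r$, and $s\ge1$ is an integer such that
\begin{equation}\label{fixed}
\rank E^g<s\quad\text{for all } 1\ne g\in K.
\end{equation}
Here $E^g$ is the subgroup fixed by $g$. Put $B=H_E^*$, a finite module over the Noetherian ring $B^K$, and let $N=\sum_{g\in K}g:B\to B^K$ be the norm.

\begin{lemma}\label{norm}
Each Tate cohomology module $\widehat H^b(K,B)$ has dimension less than $s$ over $B^K$. In particular this holds for $\widehat H^0(K,B)=B^K/N(B)$.
\end{lemma}

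\begin{proof}
Multiplication by $N(y)$ on $B$ is the composite of the $K$-maps
\[ B\to\FF_pK\otimes B\to B,\qquad x\mapsto\sum_g g\otimes x,\qquad g\otimes x\mapsto(gy)x . \]
The middle term, with its diagonal action, is free. So $N(B)$ annihilates Tate cohomology, and it suffices to bound $\dim B^K/N(B)$.

By lying over, this dimension equals $\dim B/N(B)B$. As $B/\sqrt0$ is the polynomial ring on the dual of $E$, it is the dimension of the common zero set of the norms in $E\otimes\overline{\FF}_p$. Suppose that a point $v$ has trivial stabilizer. Choose a polynomial $f$ over $\overline{\FF}_p$ which is $1$ at $v$ and $0$ on the rest of its orbit. Then $(Nf)(v)=1$, and $Nf$ is a linear combination of norms of polynomials over $\FF_p$. So $v$ is not a common zero. The zero set therefore lies in $\bigcup_{g\ne1}E^g\otimes\overline{\FF}_p$, which has dimension less than $s$.
\end{proof}

\begin{prop}\label{invariants}
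For $m>s$ there is an isomorphism of $B^K$-modules
\[ \HH^m(B^K)\cong H_{r-m}(K,\Sigma^{-r}B^\vee). \]
\end{prop}

\begin{proof}
Let $P_\bullet$ be a resolution of $\FF_p$ by finitely generated free $\FF_pK$-modules. Let $T$ be the mapping cone of the map $P_\bullet\otimes_KB\to B^K$ induced by the norm:
\[ T:\qquad\cdots\to P_1\otimes_KB\to P_0\otimes_KB\to B^K\to0, \]
with $B^K$ in cohomological degree $0$. By the definition of Tate cohomology, $H^bT=\widehat H^b(K,B)$ for $b\le0$.

Let $\check C$ be a \v Cech complex for $B^K$. It is a bounded complex of flat modules, so there is a convergent spectral sequence
\[ \HH^a(H^bT)\Rightarrow H^{a+b}(\check C\otimes_{B^K}T). \]
By Lemma \ref{norm} its terms vanish unless $a<s$ and $b\le0$. Thus $\check C\otimes_{B^K}T$ has no cohomology in degrees $\ge s$. The long exact sequence of the cone gives
\[ H^m\bigl(P_\bullet\otimes_K(\check C\otimes_{B^K}B)\bigr)\cong\HH^m(B^K)\qquad(m>s). \]
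By (B), the only cohomology of $\check C\otimes_{B^K}B$ is $\Sigma^{-r}B^\vee$, in degree $r$. So the left side is $H_{r-m}(K,\Sigma^{-r}B^\vee)$.
\end{proof}

\section{Applications to the cohomology of $p$-groups}\label{groups}

\subsection{Split extensions}

\begin{thm}\label{split}
Let $G=E\rtimes K$ be a finite $p$-group, with $E$ a $p$-torus of rank $r$. Let $s\ge1$, and suppose that every $p$-torus of $G$ not contained in $E$ has rank at most $s$. Then for $m>s$ there is an isomorphism of $H_G^*$-modules
\[ \HH^m(H_G^*)\cong H_{r-m}\bigl(K,\Sigma^{-r}(H_E^*)^\vee\bigr). \]
Moreover, no associated prime of $H_G^*$ has dimension strictly between $s$ and $r$.
\end{thm}

\begin{proof}
If $1\ne g\in K$, then $E^g$ and a power of $g$ of order $p$ generate a $p$-torus of rank $1+\rank E^g$ which is not contained in $E$. So \eqref{fixed} holds.

Put $R=H_G^*$ and $B=H_E^*$. Let $J$ be the kernel of $\res:R\to B^K$, and let $I$ be the image of the transfer $\tr:B\to R$. The standard identities
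\[ \res\tr(y)=N(y),\qquad\tr(y)\,x=\tr(y\res x) \]
show that $I$ is an ideal with $\res I=N(B)$ and $IJ=0$. The first of these gives an exact sequence
\[ 0\to R/(I+J)\to B^K/N(B)\to B^K/\res R\to0 . \]
By Lemma \ref{norm}, all three terms have dimension less than $s$.

We claim that $\dim J\le s$. A prime $\p$ in the support of $J$ contains $I$, and by (A) it contains some $\p_A$. If $A$ is not contained in $E$, then $\dim R/\p\le\rank A\le s$. If $A$ is contained in $E$, then $J\subset\p_A$, so $I+J\subset\p$ and $\dim R/\p<s$. This proves the claim.

So $\res:R\to B^K$ has kernel of dimension at most $s$ and cokernel of dimension less than $s$. For $m>s$ the long exact sequences give
\[ \HH^m(R)\cong\HH^m(\res R)\cong\HH^m(B^K), \]
and Proposition \ref{invariants} applies. Finally, an associated prime of $R$ is associated to $J$ or to $B$, so its dimension is at most $s$ or equal to $r$.
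\end{proof}

\subsection{The top $p-2$ local cohomology modules for $W(n)$}

Put $W(0)=1$ and $W(n)=W(n-1)^p\rtimes\ZZ/p$, where $\ZZ/p$ permutes the factors cyclically. Put $E(1)=W(1)$ and $E(n)=E(n-1)^p$. Then $E(n)$ is a $p$-torus of rank $p^{n-1}$, and by induction $W(n)=E(n)\rtimes W(n-1)$.

\begin{lemma}\label{ranks}
A $p$-torus $A<W(n)$ not contained in $E(n)$ has rank at most $p^{n-1}-p+2$. Consequently every $p$-torus of $W(n)$ has rank at most $p^{n-1}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $n=1$. Let $n\ge2$, put $q=p^{n-2}$, and use induction. If $A<W(n-1)^p$, then one of its $p$ projections is not contained in $E(n-1)$. Hence $\rank A\le(p-1)q+(q-p+2)=pq-p+2$.

Otherwise $A$ contains an element $g$ which permutes the $p$ factors transitively. An element of $W(n-1)^p$ commuting with $g$ is determined by its first coordinate, so $A\cap W(n-1)^p$ embeds in $W(n-1)$. Hence
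\[ \rank A\le q+1=pq-p+2-(p-1)(q-1)\le pq-p+2.\qedhere \]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $K=W(n-1)$ and $B=H^*_{E(n)}$. By Lemma \ref{ranks}, Theorem \ref{split} applies with $s=r-p+2$. This is \eqref{main1}.

Now tensor \eqref{main1} with $Q=H^*(U(V)/S)$. By (C), the left side becomes the left side of \eqref{main2}. As $U(V)/S$ is a closed orientable $k$-manifold, $Q\cong\Sigma^kQ^\vee$. So by (C) again the coefficient module on the right becomes
\[ \Sigma^{-r}B^\vee\otimes Q\cong\Sigma^{k-r}(B\otimes Q)^\vee\cong L, \]
compatibly with the actions of $K$ and $H^*_{W(n)}$. This is \eqref{main2}.

The last two formulas follow from the definition of Tate cohomology. For $j=p-3-i\ge1$ we have $H_j(K,L)=\widehat H^{-j-1}(K,L)$, and for $j=0$ there is an exact sequence
\[ 0\to\widehat H^{-1}(K,L)\to H_0(K,L)\to N(L)\to0.\qedhere \]
\end{proof}

For $n=1$ the group $K$ is trivial and \eqref{main1} is just (B), so the theorem holds in that case too.

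\begin{cor}\label{band}
Let $n\ge2$ and $0\le j\le p-3$. Then $\HH^{p^{n-1}-j}(H^*_{W(n)})$ is nonzero in internal degree $-p^{n-1}$, and zero in all higher internal degrees.
\end{cor}

\begin{proof}
The coefficient module in \eqref{main1} vanishes above degree $-r$ and is $\FF_p$ in degree $-r$. Also $H_j(W(n-1),\FF_p)\ne0$, because $W(n-1)$ retracts onto $\ZZ/p$.
\end{proof}

\begin{cor}\label{gap}
For each prime $p$ there are $p$-groups $G$ with arbitrarily long intervals of integers $m$ such that $\HH^m(H_G^*)\ne0$ and no associated prime has dimension $m$.
\end{cor}

\begin{proof}
Let $G=(\ZZ/p)^n\wr\ZZ/p$, with base $E$ of rank $r=pn$. The subgroup of $E$ fixed by $\ZZ/p$ has rank $n$, so Theorem \ref{split} applies with $s=n+1$. For $n+1<m<pn$, no associated prime has dimension $m$, and $\HH^m(H_G^*)$ is $H_{r-m}(\ZZ/p,\FF_p)\ne0$ in internal degree $-r$.
\end{proof}

\section{Connections with equivariant cohomology}\label{equivariant}

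We will use two elementary observations. First, the isotropy group in $S$ of $x=Gu\in G\bs U$ is $S_x=S\cap u^{-1}Gu$, and the composite $H_G^*\to H_S^*(G\bs U)\to H^*_{S_x}$ is induced by $a\mapsto uau^{-1}$.

Second, let $p$ be odd and let $A$ be a $p$-torus. Choose one character from each conjugate pair of nontrivial characters of $A$. This gives every real representation of $A$ without nonzero fixed vectors a complex structure, preserved by all $A$-linear maps. So all normal bundles below have equivariant Thom classes mod $p$.

\subsection{The Duflot complex}\label{duflot}

Let $M$ be a closed smooth $S$-manifold. Write $M_i$, $M_{<i}$ and $M_{\le i}$ for the sets of points whose isotropy group has rank $i$, less than $i$, and at most $i$. The \emph{Duflot filtration} is $F_i=\ker(H_S^*M\to H_S^*M_{<i})$. The \emph{Duflot complex} has terms $D^i=\HH^i(F_i/F_{i+1})$, with connecting homomorphisms as differentials.

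\begin{prop}[Duflot]\label{filtration}
The $H_S^*M$-module $F_i/F_{i+1}$ has a finite filtration with quotients of the form $\Sigma^tH^*_{S_x}$, where $x\in M_i$ and $t\le\dim M$. It is nonzero if $M_i$ is nonempty.
\end{prop}

\begin{proof}
By the slice theorem, $M_i$ is a closed submanifold of the open set $M_{\le i}$, and the isotropy group is locally constant on it. An equivariant triangulation of $M$ shows that $H^*(M_i/S)$ is finite dimensional. Let $Y$ run over the preimages of the components of $M_i/S$, and let $A_Y$ be the isotropy group on $Y$. A complement of $A_Y$ in $S$ acts freely on $Y$, so the Thom isomorphism gives
\[ L_i:=H_S^*(M_{\le i},M_{<i})\cong\bigoplus_Y\Sigma^{\dim M-\dim Y}H^*_{A_Y}\otimes H^*(Y/S). \]
Filtering by degree in $H^*(Y/S)$ shows that $L_i$ has the stated properties. In particular, every nonzero $H_S^*$-submodule of $L_i$ has dimension $i$.

By induction and the long exact sequences of the pairs, $H_S^*M_{<i}$ has dimension less than $i$. The connecting map $H_S^*M_{<i}\to L_i$ is therefore zero. So the sequences $0\to L_i\to H_S^*M_{\le i}\to H_S^*M_{<i}\to0$ are exact for all $i$, and $F_i/F_{i+1}\cong L_i$.
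\end{proof}

\begin{thm}\label{complex}
Let $G$ be finite, with maximal central $p$-torus $Z$. Let $V=\CC G$, decomposed into the eigenspaces of $Z$, and let $M=G\bs U(V)$. Then:
\begin{enumerate}
\item $H^*D\cong\HH^*(H_S^*M)\cong\HH^*(H_G^*)\otimes H^*(U(V)/S)$.
\item $D^i\ne0$ exactly when $i$ lies between $\rank Z$ and the $p$-rank of $G$, inclusive.
\item For these $i$, the module $(D^i)^\vee$ has Krull dimension $i$.
\item $D^{i,j}=0$ for $i+j>\dim M$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{filtration} and (B), $F_i/F_{i+1}$ has local cohomology only in degree $i$. So the spectral sequence of the filtration consists of the single row $D$. Together with (C), this gives (1). For the same reason $D^i$ has a finite filtration with quotients $\Sigma^{t-i}(H^*_{S_x})^\vee$, where $x\in M_i$ and $t\le\dim M$. This gives (4), and reduces (2) and (3) to finding the ranks of the isotropy groups.

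Each $S_x$ embeds in $G$. It contains $Z$, which lies in $S$ and is central in $U(V)$. Conversely, let $A$ be a $p$-torus with $Z<A<G$, and let $e_\chi$ be the primitive idempotents of $\CC A$. Let $g$ run over representatives of $A\bs G$, including $1$. The vectors $e_\chi g$ form an orthogonal basis of $V$ consisting of eigenvectors of $A$. After scaling, it is the image of the standard basis under some $u\in U(V)$. If $h\in G$ is diagonal in this basis, then $h=\sum_\chi he_\chi\in\CC A$, so $h\in A$. Thus $G\cap uSu^{-1}=A$, and every rank in the stated range occurs.
\end{proof}

\subsection{Detection and associated primes}

From now on $G$ is a compact Lie group. Embed it in a unitary group $U$. By (C) and Proposition \ref{filtration}, $H_G^*$ embeds in a finite iterated extension of modules $\Sigma^tH_A^*$, with $A<G$ a $p$-torus. The only associated prime of such a module is $\p_A$. So every associated prime of $H_G^*$ is represented by a $p$-torus, as Duflot showed \cite{DufB}.

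\begin{lemma}\label{local}
Let $E<G$ be a $p$-torus and $C=C_GE$. Restriction factors as $H_G^*\to R'\to H_C^*$, with $R'$ a finite free $H_G^*$-algebra. The second map becomes an isomorphism on inverting a central element $\tau\in R'$ whose restriction to $E$ is not nilpotent.
\end{lemma}

\begin{proof}
The group $U'=C_UE$ is the product of the unitary groups of the eigenspaces of $E$. So $X=U/U'$ is a flag manifold, and $R'=H_G^*X$ is finite free over $H_G^*$, being the cohomology of a flag bundle.

Let $\iota:G/C\hookrightarrow X$ be the orbit of the base point. Its normal space $\nu$ at that point is a quotient of $\mathfrak u/\mathfrak u^E$, where $\mathfrak u$ is the Lie algebra of $U$. Hence $\nu^E=0$. Put $\tau=\iota_*1$, which has even degree if $p$ is odd. Both $\iota_*\iota^*$ and $\iota^*\iota_*$ are multiplication by $\tau$, so $\iota^*:R'\to H_C^*$ becomes an isomorphism on inverting $\tau$. The restriction of $\tau$ to $E$ is the Euler class of $\nu$. As $\nu^E=0$, this is a product of nonzero linear forms in the polynomial generators.
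\end{proof}

\begin{thm}\label{detect}
If $d=\depth H_G^*$, then $H_G^*\to\prod_{\rank E=d}H^*_{C_GE}$ is injective.
\end{thm}

\begin{proof}
Otherwise the kernel contains an element $x$ whose annihilator is an associated prime $\p_A$. Then $\rank A\ge d$, so $C_GA<C_GE$ for some $E<A$ of rank $d$. Hence $x$ restricts to zero on $C_GA$. By Lemma \ref{local}, applied to $A$, a power of $\tau$ lies in $\ann_{R'}x$. By freeness this ideal is $\p_AR'$. So $\tau$ is nilpotent on $A$, a contradiction.
\end{proof}

\begin{thm}\label{primes}
For a $p$-torus $E<G$ with centralizer $C$, the following are equivalent:
\begin{enumerate}
\item $E$ represents an associated prime of $H_G^*$.
\item $E$ represents an associated prime of $H_C^*$.
\item $\depth H_C^*=\rank E$.
\end{enumerate}
\end{thm}

\begin{proof}
Keep the notation of Lemma \ref{local}, and let $\q=\ker(R'\to H_E^*/\sqrt0)$, a prime over $\p_E\subset H_G^*$. Since $\tau\notin\q$, (2) holds exactly when $\q$ is associated to $R'$. If it is, then $\p_E$ is associated to the free $H_G^*$-module $R'$, which gives (1). Conversely, (1) and freeness give an embedding of a suspension of $R'/\p_ER'$ in $R'$. As $R'$ is finite over $H_G^*$, the prime $\q$ is minimal over $\p_ER'$. So it is associated to $R'$.

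An associated prime has dimension at least the depth, so (2) gives $\depth H_C^*\le\rank E$. Now let $S$ be the diagonal $p$-torus of $U'$, and write $S=E\times S'$. Since $E$ acts trivially on the connected manifold $C\bs U'$,
\[ H_S^*(C\bs U')=H_E^*\otimes T,\qquad T=H^*_{S'}(C\bs U'),\qquad T^0=\FF_p . \]
By (C) this ring is finite free over $H_C^*$. Hence $\depth H_C^*=\rank E+\depth T$, and (2) implies (3).

If (3) holds, then $T^{>0}$ annihilates some nonzero $t\in T$. Let $\lambda$ be the product of the exterior generators of $H_E^*$, or $1$ if $p=2$. The annihilator of $\lambda\otimes t$ in $H_C^*$ is the prime represented by $E$. This prime is thus associated to a free $H_C^*$-module, which gives (2).
\end{proof}

\begin{remark}
Take $E$ to be the maximal central $p$-torus of $G$. Then $E$ represents an associated prime exactly when $\depth H_G^*=\rank E$. This is the theorem of Green \cite{Gre} and Kuhn \cite{KuhA,KuhB}, and the one remaining statement in the introduction of \cite{Cam}.
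\end{remark}

\begin{thebibliography}{Duf83b}

\bibitem[AB84]{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984).

\bibitem[AFP14]{AFP} C.~Allday, M.~Franz and V.~Puppe, \emph{Equivariant Poincar\'e--Alexander--Lefschetz duality and the Cohen--Macaulay property}, Algebr. Geom. Topol. \textbf{14} (2014), arXiv:1303.1146.

\bibitem[Ben93]{Ben} D.~J. Benson, \emph{The image of the transfer map}, Arch. Math. (Basel) \textbf{61} (1993), 7--11.

\bibitem[BS13]{BS} M.~P. Brodmann and R.~Y. Sharp, \emph{Local cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem[Cam17]{Cam} J.~C. Cameron, \emph{On the Duflot filtration for equivariant cohomology rings and applications to group cohomology}, arXiv:1711.05832.

\bibitem[Car95]{Car} J.~F. Carlson, \emph{Depth and transfer maps in the cohomology of groups}, Math. Z. \textbf{218} (1995), 461--468.

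\bibitem[Duf83a]{DufA} J.~Duflot, \emph{Smooth toral actions}, Topology \textbf{22} (1983).

\bibitem[Duf83b]{DufB} J.~Duflot, \emph{The associated primes of $H_G^*(X)$}, J. Pure Appl. Algebra \textbf{30} (1983).

\bibitem[Duf84]{DufC} J.~Duflot, \emph{Localization of equivariant cohomology rings}, Trans. Amer. Math. Soc. \textbf{284} (1984).

\bibitem[ES80]{ES} G.~Ellingsrud and T.~Skjelbred, \emph{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compositio Math. \textbf{41} (1980).

\bibitem[GJS23]{GJS} K.~Goel, J.~Jeffries and A.~K. Singh, \emph{Local cohomology of modular invariant rings}, arXiv:2306.14279.

\bibitem[Gre03]{Gre} D.~J. Green, \emph{On Carlson's depth conjecture in group cohomology}, Math. Z. \textbf{244} (2003), 711--723.

\bibitem[Hea19]{Hea} D.~Heard, \emph{Depth and detection for Noetherian unstable algebras}, arXiv:1907.06373.

\bibitem[Kuh07]{KuhA} N.~J. Kuhn, \emph{Primitives and central detection numbers in group cohomology}, Adv. Math. \textbf{216} (2007).

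\bibitem[Kuh13]{KuhB} N.~J. Kuhn, \emph{Nilpotence in group cohomology}, Proc. Edinb. Math. Soc. \textbf{56} (2013).

\bibitem[LP01]{LP} M.~Lorenz and J.~Pathak, \emph{On Cohen--Macaulay rings of invariants}, J. Algebra \textbf{245} (2001).

\bibitem[Oku10]{Oku} T.~Okuyama, \emph{A remark on associated primes in the cohomology of a finite group}, RIMS K\^oky\^uroku \textbf{1679} (2010), 113--117.

\bibitem[Qui71]{Qui} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem[Sch26]{Sch} J.~A. Schafer, \emph{Associated primes in group cohomology and a strange result}, arXiv:2611.03569.

\bibitem[Sym10]{Sym} P.~Symonds, \emph{On the Castelnuovo--Mumford regularity of the cohomology ring of a group}, J. Amer. Math. Soc. \textbf{23} (2010).

\end{thebibliography}

\end{document}
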